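# The Deployment Complexity of Multiplayer Performative Prediction Beyond the Contraction Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a decision-dependent game, repeated retraining converges linearly to a performatively stable equilibrium when an aggregate sensitivity $\rho$ is below one. We determine what can be achieved for larger $\rho$. We extend $\rho$ to a sequence $\rho=\rho_1\ge\rho_2\ge\cdots$ that depends only on the players' sensitivities, action dimensions and data spaces. For games of smoothness $\nu>1$ with $\rho_k>1>\rho_{k+1}$, the optimal number of deployments needed for accuracy $\varepsilon$ is $\Theta(\log(1/\varepsilon))$ if $k=1$ and $\Theta(\varepsilon^{-(k-1)/\nu})$ if $k\ge2$. In particular, a linear rate is attainable for $\rho<\sqrt2$ when actions are scalar, and for $\rho<4/\pi$ when data are real-valued. Both constants are sharp. Below them we also give a method whose cost is polynomial in the dimension and in $\log(1/\varepsilon)$. Smoothness cannot be dropped from the classification: without it, $n$ scalar players need $\varepsilon^{-\Theta(n)}$ deployments for every $\rho>2$.

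## 1 Introduction

When several learners serve one population, each learner's data respond to the decisions of all of them. A joint decision is *performatively stable* if retraining on the data it induces reproduces it. The response to a decision is observed only by deploying it, so the number of deployments is the natural cost of finding such an equilibrium.

Narang, Faulkner, Drusvyatskiy, Fazel and Ratliff [11] introduced this model and summarized the feedback by one constant $\rho$. Their Theorem 1 shows that retraining is a $\rho$-contraction when $\rho<1$, so $O(\log(1/\varepsilon))$ deployments suffice. Anagnostides et al. [1] later showed that the problem can be intractable just above $\rho=1$.

Those hard instances have a single player whose action and data are both multidimensional. A player who sets one price, or observes one real number, cannot feed back every direction at full strength. We show that the complexity is governed by how many directions the players can amplify simultaneously.

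### 1.1 Contributions

Our main result, Theorem 1, gives the optimal dependence on $\varepsilon$ for smooth games. It covers arbitrary sensitivities, action dimensions and metric data spaces, apart from the critical cases $\rho_j=1$. Two special cases follow.

| Game | $\Theta(\log(1/\varepsilon))$ | $\Theta(\varepsilon^{-(k-1)/\nu})$ |
|---|---|---|
| $n$ equally sensitive players, scalar actions | $1<\rho<\sqrt2$ | $\sqrt k<\rho<\sqrt{k+1}$, for $2\le k\le n$ |
| Real data, action dimensions $d_i$ | $1<\rho<4/\pi$ | $b_k<\rho<b_{k+1}$, for $2\le k\le\min_i d_i$ |

Here $b_j=j\,\mathbb E|\theta_1|$ for $\theta$ uniform on the unit sphere of $\mathbb R^j$. Thus $b_1=1$, $b_2=4/\pi$, $b_3=3/2$, and $b_j\sim\sqrt{2j/\pi}$.

The constants in Theorem 1 depend on the total dimension $d$. Theorem 3 makes this dependence polynomial below the thresholds $\sqrt2$ and $4/\pi$, at the price of a second logarithm. Theorem 5 shows that for $\rho>2$, neither smoothness nor an exponential dependence on $d$ can be removed.

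### 1.2 Related Work

**Performative prediction.** The single-player model is due to Perdomo et al. [12]. Anagnostides et al. [1] give a $\mathrm{poly}(d,\log(1/\varepsilon))$ algorithm for $\rho\le1+O(\varepsilon^4)$, and a result of Diakonikolas [3] gives $\mathrm{poly}(1/\varepsilon)$ for $\rho\le1+O(\varepsilon)$. Farina and Perdomo [4] find stable *mixtures* under arbitrary feedback with $\tilde O(d\log(1/\varepsilon))$ deployments, and a single stable model when $\rho\le1$. None of these guarantees gives an arbitrarily accurate pure equilibrium at a fixed $\rho>1$. Mahrous and Di Pietro [10] use pairwise sensitivities to obtain contraction in a weighted norm. Our results also cover games with several equilibria, where no contraction is possible.

**Fixed-point computation.** General Lipschitz maps require $\Theta(\varepsilon^{-(d-1)})$ queries [2, 6]. Our first algorithm combines the boundary-degree bisection behind that bound with a local dimension reduction of Lyapunov–Schmidt type. Our lower bounds use the damping reduction of [1, Proposition 3.2]. Theorem 5 also draws on the hidden paths of [6] and the cone construction of Lin and Sternfeld [9].

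**Other tools.** The averaging argument that produces $b_j$ is the classical computation of the 1-summing norm of Euclidean space [5]. The appendix proves an auxiliary estimate by the area-contraction method of Smith [13] and Li and Muldowney [8]. We claim no novelty for that estimate.

## 2 Notation and Preliminaries

Unless stated otherwise, vectors carry the Euclidean norm and matrices the operator norm. Singular values are $\sigma_1\ge\sigma_2\ge\cdots$, padded with zeros. We write $\mathbb B(p,R)$ for a closed ball and $N_K$ for the normal cone of $K$. For $\nu>1$, put $m=\lceil\nu\rceil-1$. The $C^\nu$ norm bounds all derivatives of order at most $m$ and the $(\nu-m)$-Hölder constant of the $m$-th derivative.

If $H$ is continuous and $a$-strongly monotone on a compact convex set $K$, then $0\in H(x)+N_K(x)$ has a unique solution $x^\star$, and
$$a\|x-x^\star\|\le\operatorname{dist}(0,H(x)+N_K(x))\qquad(x\in K).\tag{1}$$
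If $H$ is also $L$-Lipschitz, projected gradient steps locate $x^\star$ within $\delta$ using $O((L/a)^2\log(2+\operatorname{diam}K/\delta))$ evaluations.

The Wasserstein distance satisfies $\|\mathbb E_\mu\Gamma-\mathbb E_{\mu'}\Gamma\|\le\operatorname{Lip}(\Gamma)W_1(\mu,\mu')$. On $\mathbb R$, it equals the $L^1$ distance between tail functions. We also use the following lower bound.

**Fact 1** (Chen and Deng [2]). *For each $k\ge2$ there is $L_k$ with the following property. Any deterministic algorithm that finds $u$ with $\|f(u)-u\|\le\delta$, for every $L_k$-Lipschitz $f\colon[0,1]^k\to[0,1]^k$, needs $\Omega(\delta^{-(k-1)})$ evaluations in the worst case.*

For $k=1$ the bound is $\Omega(\log(1/\delta))$. Indeed, let $f_a$ move $u$ toward $a\in5\delta\mathbb Z\cap[0,1]$ by $\min\{2\delta,|u-a|\}$. A $\delta$-fixed point identifies $a$, and each evaluation has at most three possible outcomes.

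## 3 Decision-Dependent Games and Their Feedback Numbers

Player $i\in[n]$ chooses $x_i$ in a compact convex set $\mathcal X_i\subset\mathbb R^{d_i}$ with nonempty interior. Put $\mathcal X=\prod_i\mathcal X_i$, $d=\sum_id_i$ and $D=\operatorname{diam}\mathcal X$. The player's data lie in a metric space $\mathcal Z_i$ with at least two points, and have law $\mathcal D_i(y)$ when $y\in\mathcal X$ is deployed. Given losses $\ell_i$, define
$$G_y(x)=\big(\mathbb E_{z\sim\mathcal D_i(y)}\nabla_i\ell_i(x,z)\big)_{i\in[n]},\qquad G(x)=G_x(x).$$
The first two assumptions are those of [11] and are in force throughout.

**Assumption 1.** Each $G_y$ is continuous and $\alpha$-strongly monotone, and $z\mapsto\nabla_i\ell_i(x,z)$ is $\beta_i$-Lipschitz.

**Assumption 2.** For all $x,y\in\mathcal X$, we have $W_1(\mathcal D_i(x),\mathcal D_i(y))\le\gamma_i\|x-y\|$.

**Assumption 3** (imposed only where stated). The map $(x,y)\mapsto G_y(x)$ has $C^\nu$ norm at most $M$, where $\nu>1$ and $M\ge1$.

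A game has *profile* $(d_i,\mathcal Z_i,r_i)_{i\in[n]}$ if $\beta_i\gamma_i/\alpha\le r_i$ for all $i$. The constant of [11] is $\rho=(\sum_ir_i^2)^{1/2}$. We rescale the losses so that $\alpha=1$.

The retraining map $T$ sends $y$ to the solution of $0\in G_y(x)+N_{\mathcal X}(x)$. It is $\rho$-Lipschitz by (1), and its fixed points are the performatively stable equilibria. Call $x$ *$\varepsilon$-stable* if $\|x-T(x)\|\le\varepsilon$. Again by (1),
$$\|x-T(x)\|\le\operatorname{res}(x):=\operatorname{dist}(0,G(x)+N_{\mathcal X}(x)).$$
Algorithms are deterministic and know $\mathcal X$, the losses and the stated constants. As in repeated retraining, deploying $y$ reveals the laws $\mathcal D_i(y)$.

**Definition 1** (Feedback numbers). A matrix is *$r$-realizable on $\mathcal Z$* if it is the Jacobian at $0$ of a $C^1$ map
$$u\mapsto\mathbb E_{z\sim\mathcal Q(u)}\Gamma(z),$$
defined near $0$, where the $\mathcal Q(u)$ are laws on $\mathcal Z$ and $\operatorname{Lip}(\Gamma)\operatorname{Lip}_{W_1}(\mathcal Q)\le r$. A matrix $B\in\mathbb R^{d\times d}$ is *feasible* if each block row $B_i\in\mathbb R^{d_i\times d}$ is $r_i$-realizable on $\mathcal Z_i$. Set
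$$\rho_j=\sup\{\sigma_j(B):B\text{ feasible}\}.$$

These numbers depend only on the profile. Under Assumption 3, the matrix $\partial_yG_y(x)$ is feasible at every interior $y$.

**Theorem 1** (Deployment complexity). *Fix a profile with $\rho_k>1>\rho_{k+1}$, the set $\mathcal X$, an order $\nu>1$, and a sufficiently large $M$. Over games with this profile satisfying Assumptions 1–3, the optimal worst-case number of deployments for finding an $\varepsilon$-stable point is, as $\varepsilon\to0$,*
$$\Theta(\log(1/\varepsilon))\quad\text{if }k=1,\qquad\qquad\Theta(\varepsilon^{-(k-1)/\nu})\quad\text{if }k\ge2.$$

The two halves are Theorems 2 and 4. We first compute the feedback numbers. Put $w_{ij}=\min\{b_j^{-2},d_i/j\}$ if $\mathcal Z_i\subset\mathbb R$, and $w_{ij}=\min\{1,d_i/j\}$ otherwise. Define
$$\bar\rho_j^{\,2}=\sum_iw_{ij}r_i^2.$$

**Lemma 1** (Feedback on subspaces). *Every feasible $B$ satisfies $\sum_{l\le j}\sigma_l(B)^2\le j\bar\rho_j^{\,2}$. In particular, $\rho_j\le\bar\rho_j$.*

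*Proof.* Let $V$ have as its $j$ columns the leading right singular vectors of $B$, padded with zeros if $j>d$. Then $A=B_iV$ is $r_i$-realizable, and it suffices to show $\|A\|_F^2\le jw_{ij}r_i^2$. Since $\|A\|\le r_i$, we have $\|A\|_F^2\le\min\{j,d_i\}r_i^2$.

Now suppose $\mathcal Z_i\subset\mathbb R$. Let $\Gamma,\mathcal Q$ realize $A$, with Lipschitz constants $\beta,\gamma$, and extend $\Gamma$ to a $\beta$-Lipschitz map on $\mathbb R$. The tail function of $\mathcal Q(u)$, minus that of $\mathcal Q(0)$, is a $\gamma$-Lipschitz function of $u$ with values in $L^1(\mathbb R)$. Integrating it against $\Gamma'$ gives $\mathbb E_{\mathcal Q(u)}\Gamma-\mathbb E_{\mathcal Q(0)}\Gamma$. Mollifying in $u$ therefore exhibits $A$ as a limit of matrices
$$A'=\int\Gamma'(z)f(z)^\top dz,\qquad\text{where }\int|\langle f(z),v\rangle|\,dz\le\gamma\|v\|\text{ for all }v\in\mathbb R^j.$$
With $S=(A'^\top A')^{1/2}$ and $\theta$ uniform on the sphere,
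$$\|A'\|_F^2=\int\langle\Gamma',A'f\rangle\le\beta\int\|Sf\|=\frac{\beta j}{b_j}\,\mathbb E\int|\langle f,S\theta\rangle|\le\frac{\beta\gamma j}{b_j}\,\mathbb E\|S\theta\|\le\frac{r_i\sqrt j}{b_j}\|A'\|_F.$$
Dividing by $\|A'\|_F$ and passing to the limit proves the claim. ∎

**Proposition 1** (Explicit values). *We always have $\rho_1=\rho$. Moreover:*

1. *If $d_i=1$ and $r_i=\rho/\sqrt n$ for all $i$, then $\rho_j=\rho/\sqrt j$ for $j\le n$.*
2. *If $\mathcal Z_i=\mathbb R$ for all $i$, then $\rho_j=\rho/b_j$ for $j\le\min_id_i$.*
3. *If $d_i=p$, $\mathcal Z_i=\mathbb R^p$ and $r_i=\rho/\sqrt n$ for all $i$, then $\rho\sqrt{\lfloor np/j\rfloor/n}\le\rho_j\le\rho\sqrt{p/j}$ for $p\le j\le np$.*

*Proof.* Lemma 1 gives all the upper bounds. Laws on two points $z_0,z_1$, with $\Gamma$ a vector multiple of $\operatorname{dist}(\cdot,z_0)$, realize every rank-one block of norm at most $r_i$. Blocks with a common right singular vector give $\rho_1=\rho$.

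For part 1, the Schur–Horn theorem provides a rank-$j$ orthogonal projector $P$ with all diagonal entries $j/n$. Its rows have norm $\sqrt{j/n}$, so $(\rho/\sqrt j)P$ is feasible.

For part 2, take unit vectors $v_1,\dots,v_N$ spanning $\mathbb R^j$, and put $f_l=(\sum_tv_tv_t^\top)^{-1}v_l$. Let $\Gamma$ be $1$-Lipschitz with $\Gamma(l)-\Gamma(l-1)=v_l$. For small $u$, define a law on $\{0,\dots,N\}$ by
$$\Pr(z\ge l)=1-\tfrac l{N+1}+\langle f_l,u\rangle\qquad(1\le l\le N).$$
The mean of $\Gamma$ is $u$ plus a constant. The law is Lipschitz in $u$ with constant $\max_{\|v\|=1}\sum_l|\langle f_l,v\rangle|$, which tends to $b_j$ as the $v_l$ become equidistributed. So for every $t>b_j$, the blocks $(r_i/t)I_j$, padded with zeros, form a feasible matrix with $\sigma_j=\rho/t$.

For part 3, point masses realize every block of norm at most $r_i$. Let the rows of $B$ cycle through the first $j$ coordinate vectors, each multiplied by $\rho/\sqrt n$. ∎

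In part 3, if $\rho>1$ and $p\rho^2\notin\mathbb Z$, then $k=\lfloor p\rho^2\rfloor$ for all large $n$. The exponent in Theorem 1 thus stays bounded as players are added.

## 4 Algorithms Beyond the Contraction Regime

### 4.1 Bisection in the Amplified Directions

In this subsection Assumption 3 holds and $\rho_{k+1}<1$, with $1\le k\le d$. Constants may depend on the profile, $\mathcal X$, $\nu$ and $M$. The first lemma says that approximate equilibria are locally determined by $k$ coordinates.

**Lemma 2** (Local coordinates). *There are constants $R>0$ and $C_0\ge1$ such that, for any $p\in\mathcal X$, $d+1$ deployments produce $V\in\mathbb R^{d\times k}$ with orthonormal columns satisfying*
$$\|x-x'\|\le C_0\big(\|V^\top(x-x')\|+\operatorname{res}(x)+\operatorname{res}(x')\big)\qquad\text{for all }x,x'\in\mathcal X\cap\mathbb B(p,R).\tag{2}$$

*Proof.* Put $c=1-\rho_{k+1}$. For small $R$, finite differences at an interior point near $p$ give a matrix $\hat B$ within $c/4$ of $\partial_yG_y(x)$ for all $x,y\in\mathcal X\cap\mathbb B(p,R)$. Hence $\|\hat B\|\le\rho+1$ and $\sigma_{k+1}(\hat B)\le1-3c/4$. Let $V$ consist of its $k$ leading right singular vectors. Strong monotonicity of $G_x+N_{\mathcal X}$ gives
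$$\|x-x'\|\le\operatorname{res}(x)+\operatorname{res}(x')+\|G_x(x')-G_{x'}(x')\|.$$
The last term is at most $(\rho+1)\|V^\top(x-x')\|+(1-c/2)\|x-x'\|$. Rearranging gives (2). ∎

Assumption 3 bounds the $C^\nu$ norm of $G$ by a known constant. Let $\mathcal V$ be the convex set of maps $G'\colon\mathcal X\to\mathbb R^d$ that obey this bound and agree with $G$ at all points deployed so far. Call $x$ a *candidate* if $0\in G'(x)+N_{\mathcal X}(x)$ for some $G'\in\mathcal V$. The candidate set is known to the algorithm, only shrinks, and contains every equilibrium. A set without candidates is *clear*.

Fix a finite set $Y\subset\mathcal X$ on which no nonzero polynomial of degree at most $m$ vanishes identically. To *probe $p\in\mathcal X$ at scale $s\le1$* is to deploy the points of $p+s(Y-p)\subset\mathcal X$.

**Lemma 3** (Probes). *After this probe, every candidate in $\mathbb B(p,s)$ has residual at most $C_1s^\nu$.*

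*Proof.* Fix $G'\in\mathcal V$, and let $P$ be the degree-$m$ Taylor polynomial of $G'-G$ at $p$. Since $G'-G$ vanishes at the deployed points, the polynomial $y\mapsto P(p+s(y-p))$ is $O(s^\nu)$ on $Y$. By equivalence of norms on polynomials, it is $O(s^\nu)$ on the unit neighborhood of $\mathcal X$. Therefore $\|G'-G\|=O(s^\nu)$ on $\mathcal X\cap\mathbb B(p,s)$. ∎

For $G'\in\mathcal V$ and $x\in\mathbb R^d$, put $\bar x=\operatorname{proj}_{\mathcal X}x$ and
$$\Phi_{G'}(x)=x-\operatorname{proj}_{\mathcal X}(\bar x-G'(\bar x)).$$
Every zero of this map is a candidate. So if a bounded open set $\Omega$ has clear boundary, convexity of $\mathcal V$ and homotopy invariance show that the Brouwer degree $\deg(\Phi_{G'},\Omega,0)$ is the same for all $G'\in\mathcal V$. The observations therefore determine this number, which we call the degree of $\Omega$. Since $\Phi_G-\mathrm{id}$ is bounded, a large ball has degree one.

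**Theorem 2** (Upper bound). *An $\varepsilon$-stable point can be found with $O(\varepsilon^{-(k-1)/\nu})$ deployments if $k\ge2$, and with $O(\log(1/\varepsilon))$ deployments if $k=1$.*

*Proof.* Put $h=(\varepsilon/C_1)^{1/\nu}$. Say that a set is *inspected at scale $s$* if each of its candidates is within $s$ of a point probed at scale $s$. If a set inspected at a scale at most $h$ still contains a candidate, we output it and stop; it is $\varepsilon$-stable by Lemma 3. Otherwise the set is clear.

*Step 1: cover the candidates by cells.* Fix constants $a$ and $s_0\le\min\{a,1\}$ with $C_0(\sqrt k+2)a<R$ and $C_1s_0^\nu\le s_0$. Inspect $\mathcal X$ at scale $s_0$, using $O(1)$ deployments. All candidates now have residual at most $a$.

Choose $O(1)$ candidates $p_l$ forming an $a/2$-net of the candidate set, and obtain $V_l$ from Lemma 2. The cells
$$\Omega_l=\{x:\|x-p_l\|<R,\ V_l^\top(x-p_l)\in(-a,a)^k\}$$
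cover the candidates. For a closed box $Q\subset[-a,a]^k$, write
$$S_l(Q)=\{x\in\mathbb B(p_l,R):V_l^\top(x-p_l)\in Q\}.$$
By (2), every candidate in $\overline{\Omega_l}$ has $\|x-p_l\|<R$. Hence candidates on $\partial\Omega_l$ lie in the sets $S_l(Q)$ with $Q$ a facet of $[-a,a]^k$.

*Step 2: inspect a thin box.* Suppose $Q$ has diameter $w$ and a side of length at most $h$. Suppose also that $S_l(Q)$ is inspected at a scale $s\in(h,s_0]$. Cover $Q$ by $O((1+w/s)^{k-1})$ cubes of side $s$. By Lemma 3 and (2), the candidates over each cube have diameter $O(s)$. So $O((1+w/s)^{k-1})$ probes inspect $S_l(Q)$ at scale $s/2$. Summing over scales, we stop or clear $S_l(Q)$ at cost
$$O\big((w/h)^{k-1}+\log(1/h)\big).\tag{3}$$

*Step 3: bisect.* Apply Step 2 to every facet of every cell. Unless we have stopped, the open sets $\Omega_l'=\Omega_l\setminus\bigcup_{t<l}\overline{\Omega_t}$ have clear boundaries. They are disjoint and contain all equilibria, so their degrees sum to one. Fix $l$ for which the degree is nonzero.

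Starting with $Q=[-a,a]^k$, halve the longest side of $Q$ and apply Step 2 to the dividing wall. By additivity, the part of $\Omega_l'$ over one of the two open halves has nonzero degree. Keep that half, and repeat until all sides are at most $h$.

Now $S_l(Q)$ contains an equilibrium, so a final application of Step 2 must stop. There are $O(\log(1/h))$ walls, with geometrically decaying diameters. By (3), the total cost is $O(h^{-(k-1)}+\log^2(1/h))$. This proves the claim for $k\ge2$.

*Step 4: faster walls for $k=1$.* Take $a$ small enough that every $s\le8C_0a$ satisfies $s\le\frac12$ and $2C_0C_1s^\nu\le\frac14s^{(1+\nu)/2}$. Suppose the candidates over an interval have diameter at most such an $s$, and probe one of them at scale $s$. By Lemma 3 and (2), the candidates over any subinterval $Q'$ then have diameter at most
$$C_0|Q'|+\tfrac14s^{(1+\nu)/2}.\tag{4}$$

Let $Q_i$ be the interval before the $i$-th cut, and put $s_i=4C_0|Q_i|\le2^{-i}$. The candidates over $Q_1$ have diameter at most $s_1$ by (2). One probe per cut propagates this bound, because (4) is at most $s_i/8+s_i/4\le s_{i+1}$.

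A wall has $|Q'|=0$, so each probe there replaces the diameter bound $s$ by $s^{(1+\nu)/2}$. With $L=\lceil\log_2(1/h)\rceil$, the $i$-th wall is thus inspected at a scale at most $h$ after $O(1+\log(L/i))$ probes. There are at most $L$ cuts, and $\sum_{i\le L}\log(L/i)\le L$. The initial facets and the final interval cost $O(L)$ by (3). ∎

### 4.2 Polynomial Dependence on the Dimension

We now assume $\bar\rho_2<1$. This holds for all games with scalar actions and $\rho<\sqrt2$, and for all games with real data and $\rho<4/\pi$. The following auxiliary estimate is proved in the appendix.

**Lemma 4** (Damped iteration). *Let $H_y$, for $y\in\mathcal X$, be continuous $1$-strongly monotone maps on $\mathcal X$, and let $T_H(y)$ solve $0\in H_y(x)+N_{\mathcal X}(x)$. Suppose each map $y\mapsto H_y(x)$ is Lipschitz, with Jacobian satisfying $\sigma_1+\sigma_2\le2q<2$ almost everywhere. For $\eta=\frac13\sqrt{1-q^2}$, the iterates $x^{t+1}=x^t+\eta(T_H(x^t)-x^t)$ satisfy*
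$$\sum_{t\ge0}\|x^t-T_H(x^t)\|^2\le\frac{6D^2}{1-q^2}.$$

Mollifying $G_y(x)$ in $y$ replaces each $\mathcal D_i$ by a mixture with the same Lipschitz bound. By Lemma 1, we may therefore take $H_y=G_y$ and $q=\bar\rho_2$. This finds an $\varepsilon$-stable point in $O(\varepsilon^{-2})$ deployments under Assumptions 1–2 alone. To reach high accuracy quickly, we push the iterates along the one weakly monotone direction until a sign change appears.

**Theorem 3** (Polynomial cost). *Suppose $\bar\rho_2<1$ and Assumption 3 holds with $\nu=2$. Put $c=1-\bar\rho_2$. For $\varepsilon\le\frac12$, an $\varepsilon$-stable point can be found with $\operatorname{poly}(d,M,D,1/c)\log^2(1/\varepsilon)$ deployments.*

*Proof.* For $d=1$ ordinary bisection suffices, so let $d\ge2$. Below, "polynomial" refers to $d,M,D,1/c$. Note that $\rho\le\sqrt2\,\bar\rho_2<2$ and that the Jacobian $\nabla G$ is $2M$-Lipschitz. By Lemma 1 and strong monotonicity, the symmetric part of $\nabla G$ has smallest eigenvalue at least $2c-1$ and second smallest at least $c$.

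*Step 1: a Jacobian estimate.* Fix an interior point $x^\circ$. Let $A(x)$ be the forward-difference Jacobian of $G$ at $(1-t)x+tx^\circ$, where $t$ and the difference step are fixed and sufficiently small. It costs $d+1$ deployments, satisfies $\|A-\nabla G\|\le c/100$, and is $2\sqrt dM$-Lipschitz. Let $S(x)$ be its symmetric part.

Set $u_x=0$ if $S(x)\succeq\frac c2I$. Otherwise let $u_x$ be a unit eigenvector for the smallest eigenvalue. In both cases $S(x)+u_xu_x^\top\succeq\frac c2I$. In the second case the spectral gap is at least $0.49c$. The Davis–Kahan inequality then gives a polynomial $K_0$ with
$$\min_\pm\|u_x\pm u_{x'}\|\le K_0\|x-x'\|\qquad\text{whenever }u_x,u_{x'}\ne0.\tag{5}$$

*Step 2: a sign test.* Put $R=c/(20M)$ and $\tau=cR/40$. Call $x$ *slow* if $\|x-T(x)\|<\tau$. Call $(a,u)$ *admissible* at a slow $x$ if $\|a-x\|\le\tau$, $\|u\|\le1$ and $\|u-u_x\|\le c/16$. For such a pair, the map
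$$H^{a,u}(z)=G(z)+uu^\top(z-a)$$
is $c/4$-strongly monotone on $\mathcal X\cap\mathbb B(x,R)$, because $\frac12-\frac1{100}-\frac1{10}-\frac18>\frac14$. Let $\pi$ solve its variational inequality on that set.

The point $T(x)$ has residual at most $4\tau$ for $H^{a,u}$, so (1) gives $\|\pi-x\|\le17\tau/c<R/2$. The ball constraint is therefore inactive, and
$$\operatorname{res}(\pi)\le|g(a,u)|,\qquad\text{where }g(a,u)=\langle u,\pi-a\rangle.$$
The same bound shows that slow points within $\tau/2$ of each other assign the same $\pi$ to any pair admissible at both.

To *test* $(a,u)$, compute $\pi$ within $\varepsilon/10$ by projected gradient steps. This yields either an $\varepsilon$-stable point or the sign of $g(a,u)$, and it yields the former whenever $|g(a,u)|\le\varepsilon/10$. By (1), $g$ has a polynomial Lipschitz constant on the convex set of pairs admissible at $x$. Given two such pairs with opposite signs, bisection therefore finishes within the claimed budget.

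*Step 3: the search.* Set
$$\tau_1=\min\Big\{\frac\tau2,\frac c{16K_0}\Big\},\qquad K=\frac6\tau+K_0+\frac2{\tau_1},\qquad\lambda=\frac c{2K}\le\frac\tau{12}.$$
Let $\chi(x)=\min\{1,(2-2\|x-T(x)\|/\tau)_+\}$, which is $6/\tau$-Lipschitz. At the current iterate $x$, do the following, stopping whenever a test returns a stable point.

1. Deploy $x$. If it is not slow, set $\xi(x)=0$ and go to item 4.
2. Test $(x\pm\lambda u_x,u_x)$. If $u_x=0$, then $g=0$ and we stop. If the signs differ, bisect. Otherwise replace $u_x$ by $-u_x$ if necessary, so that both signs are positive, and set $\xi(x)=\chi(x)u_x$.
3. If an earlier slow iterate $x'$ has $\|x-x'\|\le\tau_1$ and $\|u_x+u_{x'}\|\le K_0\|x-x'\|$, bisect between $(x+\lambda u_x,u_x)$ and $(x'+\lambda u_{x'},-u_{x'})$. These pairs are admissible at $x$ and have opposite signs.
4. Take the step of Lemma 4 with $H_x=G_x-\lambda\xi(x)$ and $q=1-c/2$.

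*Step 4: termination.* Put $\delta=c\lambda/14$, and suppose more than $12D^2/(c\delta^2)$ rounds pass without a stop or a bisection. By (5) and item 3, $\xi$ is $K$-Lipschitz on the iterates. Extend it to $\mathcal X$ by Kirszbraun's theorem. The family $H_y=G_y-\lambda\xi(y)$ then satisfies Lemma 4 with $q=\bar\rho_2+\lambda K=1-c/2$.

Some iterate $x$ therefore has $\|x-y\|\le\delta$, where $y=T_H(x)$. Since $\|y-T(x)\|\le\lambda$, we get $\|x-T(x)\|\le\tau/2$ and hence $\xi(x)=u_x$. For $a=x+\lambda u_x$,
$$H^{a,u_x}(y)-H_x(y)=G_y(y)-G_x(y)+u_xu_x^\top(y-x)$$
has norm at most $3\delta$. By (1), $\|\pi-y\|\le12\delta/c$. Thus $g(a,u_x)\le13\delta/c-\lambda<0$, contradicting item 2. The search therefore ends after polynomially many rounds. ∎

## 5 Lower Bounds

### 5.1 Smooth Games

**Theorem 4** (Matching lower bound). *Suppose $\rho_k>1$, and let $M$ be large enough in terms of $\mathcal X$ and $\nu$. Under Assumptions 1–3, every algorithm needs $\Omega(\varepsilon^{-(k-1)/\nu})$ deployments in the worst case if $k\ge2$, and $\Omega(\log(1/\varepsilon))$ if $k=1$.*

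*Proof.* Translating and dilating the actions, and rescaling the losses, preserves the profile. So assume $\mathbb B(0,2\sqrt k)\subset\mathcal X$.

*Step 1: exactly linear feedback.* Choose a feasible $B$ with $\sigma_k(B)>\Lambda>1$. Let $U\in\mathbb R^{d\times k}$ consist of its leading left singular vectors. Then $U=BW$ with $\|W\|=1/\sigma_k(B)$, so each block $U_i$ is $r_i/\sigma_k(B)$-realizable, say by $\Gamma_i,\mathcal Q_i$.

Subtract a constant from $\Gamma_i$ and project it orthogonally onto the range of $U_i$. The mean $g_i(u)=\mathbb E_{\mathcal Q_i(u)}\Gamma_i$ then lies in that range, vanishes at $0$, and has Jacobian $U_i$ there. With $U_i^+$ the pseudoinverse, the map
$$\phi_i(u)=u+U_i^+(g_i(u)-U_iu)$$
has Jacobian $I$ at $0$ and satisfies $U_i\phi_i=g_i$. Replace $\mathcal Q_i$ by $\mathcal Q_i\circ\phi_i^{-1}$. On a small ball about $0$ we obtain
$$\mathbb E_{\mathcal Q_i(u)}\Gamma_i=U_iu,\qquad\operatorname{Lip}(\Gamma_i)\operatorname{Lip}(\mathcal Q_i)\le r_i/\Lambda.$$
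Passing to $t\Gamma_i$ and $\mathcal Q_i(\cdot/t)$ makes this ball as large as needed.

For a $\Lambda$-Lipschitz map $\Psi\colon\mathbb R^k\to\mathbb R^k$, the game
$$\ell_i(x,z)=\tfrac12\|x_i\|^2-\langle x_i,\Gamma_i(z)\rangle,\qquad\mathcal D_i(y)=\mathcal Q_i(\Psi(U^\top y))$$
has the required profile, and $G_y(x)=x-U\Psi(U^\top y)$.

*Step 2: a smooth hard instance.* Let $f$ be as in Fact 1 or its one-dimensional version, and put $h=\varepsilon^{1/\nu}$. Write $\bar u$ for the projection of $u$ onto $[0,1]^k$. Fix a smooth $\psi\ge0$, supported in $(-1,1)^k$, whose integer translates sum to one. Set
$$f_h(u)=\sum_{j\in\mathbb Z^k}\psi(u/h-j)f(\overline{hj}),\qquad\Psi=(1-\mu)\,\mathrm{id}+\mu f_h,\qquad\mu=h^{\nu-1}.$$
Then $\|f_h(u)-f(\bar u)\|=O(h)$, and the derivatives of $f_h$ of order $l\ge1$ are $O(h^{1-l})$. Hence $\mu f_h$ has bounded $C^\nu$ norm, and $\Psi$ is $\Lambda$-Lipschitz for small $h$. Each deployment can be simulated with at most $2^k$ evaluations of $f$.

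Let $x$ be $\varepsilon$-stable. Since $\|T(x)\|\le(1-\mu)\|x\|+\mu\sqrt k$, we have $\|x\|\le\sqrt k+h\le2\sqrt k$. With $u=U^\top x$, it follows that $U\Psi(u)\in\mathcal X$, so $T(x)=U\Psi(u)$. Thus $\|u-f_h(u)\|\le\varepsilon/\mu=h$, and $\|\bar u-f(\bar u)\|\le\|u-f(\bar u)\|=O(h)$. The bounds of Section 2 now apply. ∎

This completes the proof of Theorem 1.

### 5.2 Games Without Smoothness

One might hope that the exponent stays bounded as players are added even without Assumption 3. It does not.

**Theorem 5** (Smoothness is necessary). *For every $\rho>2$ there is $c>0$ such that the following holds for all small $\varepsilon$ and all large even $n$. Games with $\mathcal X_i=[-2/\sqrt n,2/\sqrt n]$, real data and $r_i=\rho/\sqrt n$ require $\varepsilon^{-cn}$ deployments under Assumptions 1–2. For a fixed small $\varepsilon$, they require $2^{\Omega(n)}$ deployments even under Assumption 3 with $\nu=2$ and $M=O(n)$.*

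Searching a net takes $(C/\varepsilon)^n$ deployments, so the first bound is optimal up to the value of $c$.

*Proof.* *Step 1: a hard map on a product of two stars.* Let $\Sigma=\bigcup_{u\le N}[0,e_u]\subset\mathbb R^N$. Give $\Sigma^2\subset\mathbb R^{2N}$ the maximum norm. It is a union of squares $\{ae_u+a'e_v:a,a'\in[0,1]\}$, with $u$ a left index and $v$ a right index.

Hide a simple path $v_0,\dots,v_L$ that alternates sides, with $v_0$ known and $L\ge1$. A *neighbor query* returns an index's predecessor and successor, or reports that the index is off the path. Finding $v_L$ takes $\Omega(N)$ queries. An adversary achieves this by extending the path to a fresh index whenever its current end is queried, and declaring other fresh queries off the path.

Let $\Delta$ be the union of the squares of consecutive pairs. Define a retraction $P\colon\Sigma^2\to\Delta$ as follows. First delete off-path coordinates. Then, if $u,v$ are not consecutive, replace $(a,a')$ by $((a-a')_+,(a'-a)_+)$.

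Let $\omega(t)$ pass linearly through $e_{v_0},\,e_{v_0}+e_{v_1},\,e_{v_1},\dots$ at times $0,\frac12,1,\dots$. Points of $\Delta$ have the form $s\,\omega(t)$ with $s\in[0,1]$ and $t\in[0,L]$. Define
$$g(s\,\omega(t))=\begin{cases}(1-8s\min\{t,1\})_+\,\omega(0),&s\le\frac14,\\[2pt]\min\{1,(1-2t)_++4s-1\}\,\omega(t'),&s\ge\frac14,\end{cases}$$
where $t'$ is the point of $[0,L]$ nearest to $t+\max\{-1,4s-3\}$. The formulas agree at $s=\frac14$.

A fixed point with $s\le\frac14$ would lie on the ray through $\omega(0)$, but such points map to $\omega(0)$ itself. For $s\ge\frac14$, the equality $t'=t$ forces one of three cases: $s=\frac34$; or $t=0$ and $s\le\frac34$; or $t=L$ and $s\ge\frac34$. In each case the image has norm one. Hence $e_{v_L}$ is the only fixed point of $gP$.

Up to relabeling, the restriction of $gP$ to a square is one of finitely many Lipschitz maps, and $O(1)$ neighbor queries determine it. The path metric of $\Sigma^2$ is at most twice its norm metric, so $gP$ has an absolute Lipschitz constant. By compactness, there is an absolute $\theta\in(0,\frac12)$ such that
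$$\|x-gP(x)\|_\infty\le2\theta\quad\Longrightarrow\quad x_{v_L}>0.\tag{6}$$

*Step 2: a tree with many leaves.* Fix a small $\eta>0$ and put $p=n/2$. By Hoeffding's inequality and a union bound, there are $b\ge e^{\eta^2p/8}$ vectors in $\{\pm p^{-1/2}\}^p$ with pairwise inner products at most $\eta$ in absolute value.

Let $\mathcal T$ be the complete $b$-ary metric tree whose successive levels of edges have lengths $1,\eta,\dots,\eta^{J-1}=:\delta$. It has $N=b^J$ leaves. Define $\iota\colon\mathcal T\to\mathbb R^p$ by sending the root to $0$ and laying the $b$ edges below each vertex along the $b$ vectors. Each coordinate of $\iota$ is $p^{-1/2}$-Lipschitz and has absolute value at most $2/\sqrt n$.

On any geodesic, let $a,a'$ be the lengths of the two edge segments nearest the root, allowing $a'=0$. Their directions of travel have inner product at least $-\eta$. The rest of the geodesic has length at most $\frac\eta{1-\eta}(a+a')$. Since
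$$a^2+a'^2-2\eta aa'\ge\tfrac{1-\eta}2(a+a')^2,$$
the inverse of $\iota$ is $(\sqrt2+O(\eta))$-Lipschitz. Complete metric trees are hyperconvex [7], so Lipschitz maps into them extend with the same constant. Extend $\iota^{-1}$ to $\pi\colon\mathbb R^p\to\mathcal T$.

*Step 3: transfer and damping.* Let $\kappa\colon\mathcal T\to\Sigma$ stretch the outer half of each leaf edge onto the corresponding leg and collapse everything else. It is $2/\delta$-Lipschitz. Let $\zeta\colon\Sigma\to\mathcal T$ send the first $\theta$ of a leg onto the path from the root to the midpoint of its leaf edge, and the remainder onto the outer half, both at constant speed. Then $\zeta$ is $O(1)$-Lipschitz, and $\kappa\zeta$ moves points by at most $\theta$.

Apply these maps componentwise, and give $\mathcal T^2$ the maximum metric $d_{\mathcal T}$. The map $f=\zeta gP\kappa$ is $C/\delta$-Lipschitz for an absolute $C\ge1$. Let $S$ move each component of $z$ the fraction $\mu=\eta\delta/C$ of the way toward the corresponding component of $f(z)$. Distance between geodesics in a tree is convex, so $S$ is $(1+\eta)$-Lipschitz.

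Take $\ell_i=\frac12(x_i-z_i)^2$, and let $\mathcal D_i(y)$ be the point mass at the $i$-th coordinate of $\iota S\pi(y)$. Then $T=\iota S\pi$, and for small $\eta$,
$$\beta_i\gamma_i\le(2+O(\eta))/\sqrt n\le\rho/\sqrt n.$$
Each deployment can be simulated by $O(1)$ neighbor queries.

Choose the largest $J$ with $\varepsilon\le\theta\mu\delta/16$. Then $J=\Omega(\log(1/\varepsilon))$, so $N\ge\varepsilon^{-\Omega(n)}$. If $y$ is $4\varepsilon$-stable, then $z=\pi(y)$ has $d_{\mathcal T}(z,Sz)\le8\varepsilon$, and hence $d_{\mathcal T}(z,f(z))\le\theta\delta/2$. The point $\kappa(z)$ therefore satisfies the hypothesis of (6), and one of its at most two nonzero coordinates is $v_L$. So $\Omega(N)$ deployments are needed.

*Step 4: the smooth version.* Convolve $\iota S\pi$ with the density proportional to $(1-\|u\|^2/\varepsilon^2)_+^2$. This preserves the coordinate bounds and Lipschitz constants, and changes the map by at most $3\varepsilon$. The gradient of the density has $L^1$ norm $O(n/\varepsilon)$, so Assumption 3 holds with $\nu=2$ and $M=O(n/\varepsilon)$.

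The image under $\pi$ of an $\varepsilon$-ball meets at most one outer half-edge in each factor. A deployment therefore still costs $O(1)$ neighbor queries. An $\varepsilon$-stable point of the new game is $4\varepsilon$-stable for the old one, so Step 3 gives the same lower bound. ∎

## 6 Discussion

The condition $\rho<1$ is the first of a sequence of thresholds. For smooth games, logarithmic deployment complexity survives until the second feedback number crosses one. Each further feedback number above one costs a factor $\varepsilon^{-1/\nu}$.

Several questions remain open. Theorem 1 excludes the critical profiles with $\rho_j=1$, and it counts deployments rather than arithmetic operations or samples. Our lower bounds concern deterministic algorithms. For merely Lipschitz games with scalar actions, we do not know the optimal complexity for $1<\rho\le2$. In particular, we do not know whether polylogarithmically many deployments suffice below $\sqrt2$.

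## Appendix: Proof of Lemma 4

Write $T=T_H$, $F=T-\mathrm{id}$ and $\omega=\sqrt{1-q^2}$. Let $\|v\wedge w\|$ be the area of the parallelogram spanned by $v$ and $w$.

*Step 1: $T$ inherits the singular value bound.* Fix $y$ and put $g(y')=H_{y'}(T(y))$. Strong monotonicity and the two optimality conditions give
$$\|T(y')-T(y)\|^2\le-\langle g(y')-g(y),\,T(y')-T(y)\rangle.\tag{7}$$
So $T$ is $2q$-Lipschitz and $F$ is $3$-Lipschitz.

Suppose $T$ has Jacobian $J$ at an interior point $y$, with leading singular triples $Jv_l=\sigma_lu_l$ for $l=1,2$. In (7), take $y'=y+t\sum_l\theta_l\sigma_l^{-1/2}v_l$, with $\theta$ uniform on the unit circle, omitting terms with $\sigma_l=0$. Divide by $t^2$ and take expectations. The left side tends to $(\sigma_1+\sigma_2)/2$ as $t\to0$. Up to $o(1)$, the right side is
$$-t^{-1}\,\mathbb E\Big\langle g(y')-g(y),\sum_l\theta_l\sigma_l^{1/2}u_l\Big\rangle.$$
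For smooth $g$, the divergence theorem identifies this with an average of $-\frac12\sum_l\langle\nabla g\,v_l,u_l\rangle$, which is at most $q$. Mollification gives the same bound for Lipschitz $g$. Hence $\sigma_1+\sigma_2\le2q$.

*Step 2: a bound on circulation.* We claim that every closed polygon $\mathcal C\subset\mathcal X$ satisfies
$$\oint_{\mathcal C}\langle F,dz\rangle\le\frac q\omega\oint_{\mathcal C}\|F\wedge dz\|.\tag{8}$$
We may assume $T$ is smooth. Indeed, let $Z$ have a smooth density supported in the interior of $\mathcal X$. The smooth self-maps $x\mapsto\mathbb E\,T((1-t)x+tZ)$ obey the bound of Step 1 and converge uniformly to $T$.

For orthonormal $e,e'$ and $J=\nabla T$, put
$$\mathrm{tr}=\langle Je,e\rangle+\langle Je',e'\rangle,\qquad\mathrm{rot}=\langle Je,e'\rangle-\langle Je',e\rangle.$$
Pairing $(Je,Je')$ with rotations of the frame $(e,e')$ gives $\mathrm{tr}\le2q$ and $q\,\mathrm{tr}+\omega|\mathrm{rot}|\le2q$. Thus $|\mathrm{rot}|\le\frac q\omega(2-\mathrm{tr})$.

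The flow $\phi_t$ of $F$ preserves $\mathcal X$. The area $a$ spanned by two solutions of its variational equation obeys
$$\dot a=-(2-\mathrm{tr})\,a\le-2(1-q)\,a,$$
with $\mathrm{tr}$ taken on their span. Let $I(t)$ be the circulation of $F$ around $\phi_t(\mathcal C)$. Stokes' theorem, applied to the image under $\phi_t$ of a cone over $\mathcal C$, shows that $I(t)\to0$.

Both partial derivatives of $(s,t)\mapsto\phi_t(\mathcal C(s))$ solve the variational equation. If $a(s,t)$ is the area they span, then
$$|I'(t)|\le\int|\mathrm{rot}|\,a\,ds\le-\frac q\omega\,\frac d{dt}\int a\,ds.$$
Integrating over $t\ge0$ proves (8).

*Step 3: the iterates.* Put $E(f,v)=\langle f,v\rangle-\frac q\omega\|f\wedge v\|$. Since $1+q^2/\omega^2=\omega^{-2}$, Cauchy–Schwarz gives
$$E(f,v)\ge-\frac{\|f\|\|v\|}\omega,\qquad E(f,v)\ge\|v\|^2-\frac{\|f-v\|\|v\|}\omega.$$
Apply (8) to the polygon $x^0,x^1,\dots,x^N,x^0$. The $t$-th edge contributes at least
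$$\|F(x^t)\|^2\int_0^\eta(1-3s/\omega)\,ds=\frac\omega6\|F(x^t)\|^2$$
to $\oint E(F,dz)$. The closing edge contributes at least $-D^2/\omega$, and the total is nonpositive. Therefore $\sum_{t<N}\|F(x^t)\|^2\le6D^2/\omega^2$ for every $N$. ∎
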